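# Seven zeros and the boundary of nonnegative rank three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixtures of three independent distributions for two discrete random variables are matrices of nonnegative rank at most three. Kubjas, Robeva and Sturmfels found the irreducible components of the algebraic boundary of this model, and a quantifier-free formula for the model itself. Their arguments depend on an analysis of triangles nested between polygons, due to Mond, Smith and van Straten. We give self-contained proofs in which that analysis is replaced by a sign computation for one $3\times3$ matrix.

## 1. Introduction

Suppose that two random variables, with $m$ and $n$ states, are independent given a hidden variable with three states. Their joint distribution is then a product $P=AB$ of a nonnegative $m\times3$ matrix and a nonnegative $3\times n$ matrix. Maximum likelihood estimates often fall on the boundary of this mixture model. This led Kubjas, Robeva and Sturmfels to determine the Zariski closure of the boundary [11, Theorem 6.1]. Our main aim is a simpler proof of that theorem. The same method gives their semialgebraic description of the model [11, Theorem 4.1]. Their results on fixed points of the EM algorithm are not treated here.

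The proofs in [11] translate factorizations into triangles nested between two polygons, a point of view developed in [1, 3]. The difficult step is to show that a triangle with too few contacts can be loosened. It is quoted from Mond, Smith and van Straten [13, Lemmas 3.10 and 4.3], where it is part of a Morse-theoretic study of the space of such triangles. The later accounts known to us [6, 10, 12] rest on the same input. Closest to our approach is the work of Krone and Kubjas [10], who deform $(A,B)$ in the directions $(AD,-DB)$, where $D$ is a square matrix. They show that an infinitesimally rigid factorization of size three has at least seven zeros. For the rigidity of factorizations on the boundary, they cite [13].

We use their deformations but keep one more term of the series $(I+tD)^{-1}=I-tD+t^2D^2-\cdots$. When a factorization has six zeros, five linear equations force the off-diagonal entries of $D^2$ to be positive, and this removes three of the zeros. No polygons, general position assumptions or computer calculations are needed. Higher-order motions are a familiar tool in rigidity theory [4], and they were applied to positive semidefinite factorizations in [5].

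Section 2 states the key fact, Lemma 2.4. Section 3 derives the semialgebraic description. Section 4, which is independent of Section 3, determines the algebraic boundary. There we also verify that the listed varieties have the stated dimension, are distinct, and all occur. These points are not spelled out in the proof in [11]. The lemmas are proved in Appendix A, and Appendix B states the textbook facts that we use.

## 2. Geometry of factorizations

A *factorization* of an $m\times n$ matrix $P$ is a pair $(A,B)$ of formats $m\times3$ and $3\times n$ with $AB=P$. The rows of $A$ are $a_1,\dots,a_m$, and the columns of $B$ are $b_1,\dots,b_n$. A matrix or pair is *positive* if all its entries are $>0$. The group $GL_3$ acts on pairs by
$$(A,B)\cdot G=(AG,\;G^{-1}B).$$
The factorizations of a matrix of rank $3$ form a single free orbit.

Let $\mathcal M$ be the cone of matrices that have a nonnegative factorization. The statistical model is its slice $\sum p_{ij}=1$. The cone is closed, since we may take the columns of $A$ to sum to $1$, and then $B$ is bounded in terms of $P$. Let $\partial\mathcal M$ be its boundary inside the set of real matrices of rank $\le3$. The *algebraic boundary* is the Zariski closure of $\partial\mathcal M$ in $\mathbb P^{mn-1}$. Using the slice instead of the cone gives the same projective variety.

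**Example 2.1.** The columns of
$$C=\begin{bmatrix}1&1&0&0\\0&1&1&0\\0&0&1&1\\1&0&0&1\end{bmatrix}$$
span the hyperplane $x_1+x_3=x_2+x_4$, so $C$ has rank $3$. It is well known [3] that $C\notin\mathcal M$. Indeed, $c_{ij}c_{ji}=0$ for $i\ne j$. Hence, in a sum of nonnegative rank one matrices equal to $C$, each term has at most one nonzero diagonal entry.

**Lemma 2.2.** *A matrix of rank $3$ with a positive factorization does not lie in $\partial\mathcal M$.*

This is the easy half of [11, Lemma 4.3]. The substance lies in describing what happens when there is no positive factorization.

**Definition 2.3.** A *pattern* is a set of seven positions in $(A,B)$ that meets every column of $A$ and every row of $B$, with no two positions in the same row of $A$ or the same column of $B$. It has *type* (a) if four positions are in $B$, and *type* (b) if four are in $A$. Two patterns are *equivalent* if they differ by a simultaneous permutation of the columns of $A$ and the rows of $B$.

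**Lemma 2.4.** *Every positive matrix in $\mathcal M$ has a nonnegative factorization that is either positive or vanishes on a pattern.*

The proof deforms a factorization with the fewest zeros to $(A,B)\cdot(I+tD)$. A zero $a_{ik}$ or $b_{kj}$ then moves with velocity
$$(AD)_{ik}=\sum_{l\ne k}a_{il}d_{lk}\qquad\text{or}\qquad-(DB)_{kj}=-\sum_{l\ne k}d_{kl}b_{lj}.\tag{2.1}$$
These linear forms involve only the two off-diagonal entries in column $k$, respectively row $k$, of $D$. Each zero thus corresponds to an edge of the hexagon
$$d_{12}\overset{\text{row }1}{\longleftrightarrow}d_{13}\overset{\text{col }3}{\longleftrightarrow}d_{23}\overset{\text{row }2}{\longleftrightarrow}d_{21}\overset{\text{col }1}{\longleftrightarrow}d_{31}\overset{\text{row }3}{\longleftrightarrow}d_{32}\overset{\text{col }2}{\longleftrightarrow}d_{12}.\tag{2.2}$$

**Example 2.5.** Take
$$A=B=\begin{bmatrix}0&1&1\\1&0&1\\1&1&0\end{bmatrix},\qquad D=\begin{bmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{bmatrix}.$$
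The signs of $D$ alternate around (2.2), and all six velocities vanish. The diagonal of $A(I+tD)$ stays zero. However, the off-diagonal entries of $D^2$ equal $1$, so the diagonal entries of $(I+tD)^{-1}B$ are $2t^2+O(t^3)$. They are positive for small $t\neq0$.

## 3. Inequalities for nonnegative rank three

Fix indices $i,j\in[m]$ and $i',j'\in[n]$. Using the cross product in $\mathbb R^3$, put
$$v=a_i\times a_j,\qquad f_{kl}(k')=\det\bigl((v\times b_{i'})\times a_k,\ (v\times b_{j'})\times a_l,\ b_{k'}\bigr).$$
A list of numbers has *constant sign* if all are $\ge0$ or all are $\le0$.

**Theorem 3.1** ([11, Theorem 4.1]). *Let $(A,B)$ be any real factorization of $P$. Then $P\in\mathcal M$ if and only if $P\ge0$ and either $\operatorname{rank}P<3$, or one of the pairs $(A,B)$ and $(B^T,A^T)$ admits indices $i,j,i',j'$ such that:*

- *(0) $\det(v,b_{i'},b_{j'})\ne0$;*
- *(1) the list $\det(a_i,a_j,a_k)$, indexed by $k$, has constant sign;*
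- *(2) each of the lists $\det(v,b_{i'},b_{k'})$ and $\det(v,b_{j'},b_{k'})$, indexed by $k'$, has constant sign;*
- *(3) $f_{kl}(k')f_{lk}(k')\ge0$ for all distinct $k,l\notin\{i,j\}$ and all $k'\notin\{i',j'\}$.*

**Remark 3.2.** Condition (0) is implicit in the geometry of [11] but is not printed there. It is needed. For $P=C$ and $(i,j,i',j')=(2,3,1,2)$, the vector $v$ is a multiple of $b_1$, and $v\times b_2$ is a multiple of $a_3$. So (1)–(3) hold although $C\notin\mathcal M$.

Lemma 2.4 enters through the following matrix form of [11, Corollary 4.5].

**Lemma 3.3.** *Let $P\in\mathcal M$ have rank $3$. Then $P$ or $P^T$ has a nonnegative factorization in which two linearly independent rows of $A$ vanish in the same column.*

*Proof of Theorem 3.1.* We may assume $P\ge0$. If $\operatorname{rank}P<3$, the cone spanned by the columns of $P$ is generated by at most two of them, so $P\in\mathcal M$. Let $\operatorname{rank}P=3$.

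We first rewrite the conditions. Suppose $\delta=\det(v,b_{i'},b_{j'})\neq0$, and put $u=Av$. Then (1) says that $u$ has constant sign. For each $k'$ write $b_{k'}=zv+xb_{i'}+yb_{j'}$, so that
$$p_{kk'}=zu_k+xp_{ki'}+yp_{kj'}.\tag{3.1}$$
The determinants in (2) are $y\delta$ and $-x\delta$. Since $x=1$ for $k'=i'$ and $y=1$ for $k'=j'$, condition (2) says that $x,y\ge0$ for all $k'$. The identity $(v\times b_{i'})\times a_k=u_kb_{i'}-p_{ki'}v$ gives $f_{kl}(k')=\delta g_{kl}$, where
$$g_{kl}=zu_ku_l+xp_{ki'}u_l+yp_{lj'}u_k,\qquad g_{kl}+g_{lk}=u_lp_{kk'}+u_kp_{lk'}.\tag{3.2}$$

Now assume (0)–(3). Swapping $i$ and $j$ if necessary, we have $u\ge0$. Also $u\ne0$, because $A$ has rank $3$. Among the rows where $u$ is positive, choose $k$ to minimize $\alpha=p_{ki'}/u_k$ and $l$ to minimize $\beta=p_{lj'}/u_l$. Writing $P_s$ for column $s$ of $P$, we get from (3.1)
$$P_{k'}=(z+x\alpha+y\beta)\,u+x\,(P_{i'}-\alpha u)+y\,(P_{j'}-\beta u).$$
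The three vectors on the right are nonnegative and do not depend on $k'$, and $x,y\geq0$. For $k'\in\{i',j'\}$ the first coefficient is $\alpha$ or $\beta$. Otherwise we write it as $g_{kl}/(u_ku_l)$. The numbers $g_{kl}$ and $g_{lk}$ have nonnegative sum by (3.2). They have nonnegative product by (3), or trivially if $k=l$. Hence $g_{kl}\ge0$, and $P\in\mathcal M$.

Conversely, let $P\in\mathcal M$. Acting by $G\in GL_3$ multiplies each list of determinants in (0)–(3) by a power of $\det G$, so the conditions do not depend on the factorization. By Lemma 3.3 we may assume that $A,B\ge0$ and $v=(c,0,0)$ with $c>0$. Then $u_k=ca_{k1}\ge0$, which is (1). The last two rows of $B$ form a nonnegative matrix of rank $2$. Let $i',j'$ index two of its columns that generate its column cone. This gives (0) and (2). Finally, $p_{ks}\ge a_{k1}b_{1s}=u_kb_{1s}/c$ for all $k,s$, so
$$c\,g_{kl}\ \ge\ u_ku_l\,(zc+xb_{1i'}+yb_{1j'})\ =\ u_ku_l\,b_{1k'}\ \ge\ 0$$
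for all $k,l,k'$. This gives (3). ∎

## 4. The algebraic boundary

For a pattern $S$, let $L_S$ be the linear space of complex pairs that vanish on $S$. Let $X_S$ be the Zariski closure of $\{AB:(A,B)\in L_S\}$. This variety is irreducible. Let $H_{ij}$ be the variety of matrices of rank $\le3$ with $p_{ij}=0$.

**Theorem 4.1** ([11, Theorem 6.1]). *Let $m,n\ge4$. The irreducible components of the algebraic boundary are the $mn$ varieties $H_{ij}$, together with*

- *(a) $36\binom m3\binom n4$ varieties $X_S$, where $S$ has type (a);*
- *(b) $36\binom m4\binom n3$ varieties $X_S$, where $S$ has type (b).*

*Each has dimension $3m+3n-11$ in $\mathbb P^{mn-1}$, and the total number is*
$$mn+\frac{m(m-1)(m-2)(m+n-6)\,n(n-1)(n-2)}{4}.$$

The assumption $m,n\ge4$ is tacit in [11]. If $m\le3$ or $n\le3$, then $\mathcal M$ is the whole nonnegative orthant.

**Example 4.2.** For $m=n=4$ there are $16+144+144$ components. Under row permutations, column permutations and transposition, the last $288$ form one orbit. It is represented by the products
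$$\begin{bmatrix}0&*&*\\0&*&*\\ *&0&*\\ *&*&0\end{bmatrix}\begin{bmatrix}0&*&*&*\\ *&0&*&*\\ *&*&0&*\end{bmatrix}.$$

From now on we work with affine cones in $\mathbb C^{m\times n}$. Let $Z$ be the Zariski closure of $\partial\mathcal M$, and let $N=3m+3n$ be the dimension of the space of pairs.

**Lemma 4.3.** *Each $H_{ij}$ is irreducible of dimension $N-10$ and lies in $Z$. Each $X_S$ contains all matrices of rank $\le2$.*

**Lemma 4.4.** *Each $X_S$ has dimension $N-10$. Moreover, $X_S=X_T$ if and only if $S$ and $T$ are equivalent.*

*Proof of Theorem 4.1.* Every positive matrix in $\partial\mathcal M$ lies in some $X_S$. This follows from Lemmas 2.2 and 2.4 if its rank is $3$, and from Lemma 4.3 otherwise. Hence
$$Z\subseteq\bigcup_{i,j}H_{ij}\ \cup\ \bigcup_SX_S.\tag{4.1}$$
To prove equality, we must show that $X_S\subseteq Z$ for all $S$.

First let $m=n=4$, and suppose that this fails for one $S$. By symmetry it fails for all $S$, so each $Z\cap X_S$ has dimension at most $13$. Let $K$ be the variety of pairs whose product has rank $\le2$ or lies in some $Z\cap X_S$. Pairs of the first kind have a factor of rank $\le2$, which is a condition of codimension $2$. The remaining pairs in $K$ form a set of dimension at most $13+9=22$. So $K$ does not disconnect any connected open subset of $\mathbb R^{24}$.

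The column space of the matrix $C$ in Example 2.1 contains $(1,1,1,1)^T$, so it has a basis of positive vectors. Write $C=AB_0$ with $A$ positive. Choose any positive $B_1$, and put $B_t=(1-t)B_0+tB_1$. The pairs $(A,B_t)$ with $0<t\le1$ lie in one connected component $W$ of the open set of real pairs with positive product. Pairs near $(A,B_1)$ have product in $\mathcal M$. For small $t$, pairs near $(A,B_t)$ have product outside $\mathcal M$, because $\mathcal M$ is closed. The connected dense subset $W\setminus K$ contains pairs of both kinds, so it contains a pair with product in $\partial\mathcal M$. That product is positive, so it lies in some $Z\cap X_S$. This contradicts the definition of $K$.

For general $m,n$, we may assume that $S$ lies in the first four rows of $A$ and the first four columns of $B$. Let a prime denote the corresponding objects of format $4\times4$, and consider the $m\times n$ matrix
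$$\psi(P',Q,R)=\begin{bmatrix}I\\Q\end{bmatrix}P'\begin{bmatrix}I&R\end{bmatrix}.$$
It has the same rank as $P'$ and contains $P'$ as a submatrix. For $Q,R\ge0$, it lies in $\mathcal M$ if and only if $P'\in\mathcal M'$. It therefore lies in $\partial\mathcal M$ when $P'\in\partial\mathcal M'$. Taking Zariski closures, we get $\psi(P',Q,R)\in Z$ for all $P'\in Z'$ and all complex $Q,R$. For generic $(A,B)\in L_S$, the first four rows of $A$ and the first four columns of $B$ have rank $3$. So $AB=\psi(P',Q,R)$ for some $Q,R$ and some $P'\in X'_S\subseteq Z'$. Thus $X_S\subseteq Z$, and (4.1) is an equality.

The varieties in (4.1) are irreducible of projective dimension $N-11$, so it remains to count them. The $H_{ij}$ are distinguished by the matrix units they contain. They differ from the $X_S$, which contain positive matrices. A pattern of type (b) consists of four rows of $A$ with a surjection onto $\{1,2,3\}$, and three columns of $B$ with a bijection onto $\{1,2,3\}$. There are $36\binom m4\cdot6\binom n3$ of these, in equivalence classes of size $6$. Lemma 4.4 now gives (b), and transposition gives (a). Their sum is $9\binom m3\binom n3(m+n-6)$, as claimed. ∎

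## Appendix A: Proofs of the lemmas

*Proof of Lemma 2.2.* Let $P=AB$ be the positive factorization. Fix a left inverse $A^+$ of $A$ and a right inverse $B^+$ of $B$. If $\tilde P$ has rank $\le3$ and is close to $P$, then $\tilde A=\tilde PB^+$ is close to $A$. It has rank $3$, so it spans the column space of $\tilde P$. Hence $\tilde P=\tilde A\tilde B$, where $\tilde B=(A^+\tilde A)^{-1}A^+\tilde P$ is close to $B$. Both factors are positive, so $\tilde P\in\mathcal M$. ∎

*Proof of Lemma 2.4.* Choose a nonnegative factorization $P=AB$ with the fewest zeros, and assume that it is not positive.

Suppose that column $k$ of $A$ is positive, and let $\{h,k,l\}=\{1,2,3\}$. Subtract $\varepsilon$ times column $l$ from column $k$ of $A$, and add $\varepsilon$ times row $k$ to row $l$ of $B$. For small $\varepsilon>0$ this is a nonnegative factorization of $P$ with no new zeros. By minimality,
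$$b_{lj}=0\quad\Longrightarrow\quad b_{kj}=0.\tag{A.1}$$
If some $b_{lj}$ were zero, column $j$ of $P$ would thus be $b_{hj}$ times column $h$ of $A$. That column and $b_{hj}$ would be positive, contradicting (A.1) with $h$ in place of $k$. So a positive column of $A$ forces the two rows of $B$ with the other indices to be positive. The transposed statement holds too, and applying the two in turn makes all of $(A,B)$ positive, contrary to assumption. Therefore every column of $A$ and every row of $B$ contains a zero. As $P$ is positive, none of its columns is a multiple of a column of $A$, so no column of $B$ has two zeros. Likewise, no row of $A$ has two zeros. If there are at least seven zeros, they contain a pattern.

Otherwise there are exactly six zeros, one for each edge of (2.2). Each of the six velocities (2.1) has two nonzero coefficients of equal sign. Choose $D\ne0$ with zero diagonal so that the three velocities in $A$ and two of those in $B$ vanish. This is possible because these are five linear equations in six unknowns. Replacing $D$ by $-D$ if necessary, we make the sixth velocity nonnegative. The five equations form a path through all vertices of the hexagon, so the entries of $D$ along it are nonzero and alternate in sign. Thus $d_{12},d_{23},d_{31}$ have one sign and $d_{13},d_{21},d_{32}$ have the other. It follows that
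$$(D^2)_{kl}=d_{kh}d_{hl}>0\qquad\text{whenever }\{h,k,l\}=\{1,2,3\}.$$
For small $t>0$, the matrix $A(I+tD)$ is nonnegative and has the same three zeros as $A$. At a zero $b_{kj}$ of $B$ we have $-(DB)_{kj}\ge0$, and so
$$\bigl((I+tD)^{-1}B\bigr)_{kj}=-t\,(DB)_{kj}+t^2\sum_{l\ne k}(D^2)_{kl}\,b_{lj}+O(t^3)>0.$$
The other entries of $B$ stay positive. We have found a nonnegative factorization with only three zeros, a contradiction. ∎

*Proof of Lemma 3.3.* Delete the zero rows of $P$, and keep only one row from each class of proportional rows. Do the same for columns. The deleted rows and columns can be restored in any nonnegative factorization. The rows of $A$ are now pairwise independent in every factorization, as are the columns of $B$. So it suffices to produce two zeros in a column of $A$ or in a row of $B$.

As in [11], we dilate until we reach the boundary. Scale $P$ so that its entries sum to $1$. Let $J$ be the $n\times m$ matrix of ones, and put $P(t)=P-tPJP$. Since $JPJ=J$, for $0\le t<1$ and $s=t/(1-t)$ we have
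$$P=(I+sPJ)\,P(t)=P(t)\,(I+sJP).\tag{A.2}$$
The matrix $P(1)$ is nonzero, as $PJP$ has rank one, and its entries sum to $0$. So $P(1)\notin\mathcal M$. Take the largest $t\in[0,1]$ with $P(t)\in\mathcal M$. Then $t<1$, and $P(t)$ is a point of $\partial\mathcal M$ of rank $3$. By (A.2), either factor of a nonnegative factorization of $P(t)$ also occurs in one of $P$. It is therefore enough to treat $P(t)$.

If $P(t)$ is positive, Lemmas 2.2 and 2.4 give the two zeros. Otherwise take any nonnegative factorization of $P(t)$. Some $a_i\cdot b_j$ is zero, so $a_i$ or $b_j$ has two zeros. By symmetry, say $a_{i2}=a_{i3}=0$. Subtract from column $2$ of $A$ the largest multiple of column $3$ that keeps it nonnegative, and add the same multiple of row $2$ to row $3$ of $B$. Column $2$ now vanishes in row $i$, and also in a row where column $3$ is positive. ∎

*Proof of Lemma 4.3.* If $a_i\cdot b_j=0$, then after acting by $GL_3$ we have $a_{i2}=a_{i3}=b_{1j}=0$. Hence $H_{ij}$ is the image of this coordinate subspace, and it is irreducible. It is a hyperplane section of the variety of matrices of rank $\le3$, so its dimension is $N-10$. The nonnegative pairs are Zariski dense in the subspace. Their products lie in $\partial\mathcal M$, because the form $a_i\cdot b_j$ takes negative values arbitrarily near each of its real zeros. So $H_{ij}\subseteq Z$.

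For the second claim we may assume that $S$ has type (b) and that $P$ is a generic matrix of rank $2$. For each row of $B$, take a nonzero vector in the row space of $P$ with the one zero that $S$ prescribes. Any two of these rows span that space, since any two columns of $P$ are independent. We can therefore solve $P=AB$ with one prescribed zero in each row of $A$. So $P\in X_S$. ∎

*Proof of Lemma 4.4.* Following Eggermont, Horobeț and Kubjas [6, Proposition 3.2], consider the Zariski closure $Y_S$ of $L_S\cdot GL_3$. It is irreducible. Diagonal matrices preserve $L_S$, so
$$\dim Y_S\le(N-7)+9-3=N-1.$$
We shall read off $S$ from a normal vector to $Y_S$. This vector is the analogue of an equilibrium stress in rigidity theory.

The seven forms (2.1) indexed by $S$ correspond to the hexagon (2.2) with one edge doubled. Up to sign, their fourteen coefficients are distinct coordinates on $L_S$. Deleting any edge leaves a connected graph with one cycle. Its six edges can be matched to distinct endpoints: orient the cycle, direct the other edges away from it, and take heads. So the determinant of any six of the forms is a nonzero polynomial on $L_S$. At a generic point of $L_S$, the seven forms therefore satisfy exactly one linear relation up to scale, and all its coefficients are nonzero.

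The smooth locus of $Y_S$ is open, dense and $GL_3$-stable, so it contains a generic point $(A,B)$ of $L_S$. The tangent space there contains $L_S$ and all vectors $(AD,-DB)$. A covector annihilates these exactly when it is supported on $S$ and its entries give a relation among the seven forms. So these vectors span a hyperplane. We conclude that $\dim Y_S=N-1$, and that *the normal vector $(\Omega,\Omega')$ at $(A,B)$ has support exactly $S$*. The product $AB$ has rank $3$, so the generic fibers of $Y_S\to X_S$ are orbits of dimension $9$. Hence $\dim X_S=N-10$.

Equivalent patterns clearly give the same variety. Conversely, suppose $X_S=X_T$. A generic matrix in this variety has factorizations $(A,B)\in L_S$ and $(A,B)\cdot G\in L_T$, both generic in the above sense. The orbits of these pairs are dense in both $Y_S$ and $Y_T$, so $Y_S=Y_T$. The normal vector at $(A,B)\cdot G$ is $(\Omega G^{-T},G^T\Omega')$, and it must have support $T$. Now $\Omega$ has nonzero multiples of all three unit vectors among its rows, while each row of $\Omega G^{-T}$ has at most one nonzero entry. Hence $G$ is a permutation matrix times a diagonal matrix, and $T$ is equivalent to $S$. ∎

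## Appendix B: Facts from algebraic geometry

We have used the following standard facts. See [7] for the first three and [2, 8] for the last. Further background is in [9].

1. The image of an irreducible complex quasi-affine variety under a morphism has irreducible closure, and it contains a dense open subset of that closure. Its dimension is that of the source minus that of a generic fiber.
2. The smooth points of an irreducible variety form a dense open subset. At these points the tangent space has the dimension of the variety.
3. For $r\le\min(m,n)$, the $m\times n$ matrices of rank $\le r$ form an irreducible cone of dimension $r(m+n-r)$. A linear hyperplane that does not contain this cone meets it in dimension one less.
4. The real points of a complex variety of dimension $d$ form a closed semialgebraic set of dimension at most $d$. If $d\le N-2$, removing such a set from a connected open subset of $\mathbb R^N$ leaves a connected dense subset.
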